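\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title[The Khavinson problem and Ricci curvature]{The Khavinson problem under nonnegative Ricci curvature and the constant in the Cheng--Yau estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constants in pointwise gradient estimates for harmonic functions in a geodesic ball $B(o,R)$ of an $n$-dimensional manifold with nonnegative Ricci curvature. We find their asymptotics as $n\to\infty$, at every point of the ball. For bounded functions, Khavinson's Euclidean inequality remains true up to a factor $1+o(1)$. For positive functions the Euclidean ball is not extremal, and the asymptotically sharp form of the Cheng--Yau estimate is
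$$|\nabla u(o)|\leq \Big(\frac{\pi}{2}+o(1)\Big)\frac{n}{R}\,u(o),$$
whereas the Euclidean constant is $n/R$. Both the position of the point and the size of $u$ at that point are taken into account by one formula, which involves a string stretched around a disc.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sharp gradient estimates in the Euclidean ball}
In the unit ball $\mathbb{B}^n$, extremal problems for the gradient of a harmonic function reduce to problems about the Poisson kernel. We recall three results, writing $\rho=|x|$.

For positive harmonic functions there is the classical sharp inequality
\begin{equation}\label{eq:pos}
|\nabla u(x)|\leq\Big(\frac{n-1}{1-\rho}+\frac1{1+\rho}\Big)u(x).
\end{equation}

For bounded functions, let $C_n(\rho)$ be the best constant in
\begin{equation}\label{eq:kh}
|\nabla u(x)|\leq C_n(\rho)\sup|u|.
\end{equation}
Khavinson \cite{Kh} computed the best constant for the radial derivative in $\mathbb{B}^3$. The conjecture that the radial constant equals $C_n(\rho)$ is named after him, and was formulated for all $n$ by Kresin and Maz'ya \cite{KM}. It was proved by Markovi\'c \cite{Ma} near the boundary, by Kalaj \cite{Ka} for $n=4$, by Melentijevi\'c \cite{Me} for $n=3$, and by Liu \cite{Liu} in general.

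The Schwarz--Pick problem, in which $0<u\leq1$ and $u(x)$ is prescribed, lies between these two. At the origin its extremals are harmonic measures of spherical caps, see Burgeth \cite{Bu}. The cap $\{\zeta_1>\sin\psi\}$ has measure $(\cos\psi+o(1))^n$. So, as $n\to\infty$, the sharp estimate takes the form
\begin{equation}\label{eq:sin}
|\nabla u(0)|\leq(\sin\psi+o(1))\,n\,u(0)\qquad\text{if }u(0)\geq\cos^n\psi .
\end{equation}

\subsection{The problem on manifolds}
Throughout the paper, $M$ is a complete connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq0$. We fix $o\in M$ and put $d=\operatorname{dist}(o,\cdot)$ and $B=\{d<1\}$. Other radii are obtained by scaling. By the theorem of Cheng and Yau \cite{CY}, the three inequalities above hold in $B$ with some constants independent of $M$.

For $0\leq\rho<1$, let $K_n(\rho)$ be the least number such that
$$|\nabla u(x)|\leq K_n(\rho)\sup_B|u|$$
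for all $(M,o)$, all bounded harmonic $u$ in $B$ and all $x$ with $d(x)\leq\rho$. For $0<\psi\leq\frac\pi2$, let $G_n(\rho,\psi)$ be the least number such that
$$|\nabla u(x)|\leq G_n(\rho,\psi)\,u(x)$$
for all $(M,o)$, all positive harmonic $u$ in $B$ and all $x$ with
\begin{equation}\label{eq:adm}
d(x)\leq\rho,\qquad u(x)\geq\cos^n\psi\,\sup_Bu .
\end{equation}
When $\psi=\frac\pi2$, the second condition is dropped and $u$ may be unbounded. Thus $G_n(0,\frac\pi2)$ is the best constant in the Cheng--Yau estimate.

\begin{problem}
Find $K_n(\rho)$ and $G_n(\rho,\psi)$. In particular, is the Euclidean ball extremal?
\end{problem}

\subsection{Partial solutions}
Xu \cite{Xu} obtained the sharp estimate for positive harmonic functions on surfaces with nonnegative curvature, and Hu, Xu and Yu \cite{HXY} treated the case of equality. The question whether the sharp Euclidean estimate \eqref{eq:pos} holds under $\Ric\geq0$ in higher dimensions is discussed by Hu and Yu \cite{HY}, who prove other pointwise bounds there.

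Under a negative lower bound for the Ricci curvature, the sharp estimate for positive harmonic functions on the whole manifold is known, see Li and Wang \cite{LW}. Munteanu \cite{Mu} gave a local version with the sharp curvature term. These results do not determine the coefficient of $1/R$, which is the only term left when $\Ric\geq0$.

\subsection{Results and organisation of the paper}
We solve Problem 1 asymptotically in the dimension. Our first result says that Khavinson's constant survives. Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{thm:1}
Let $0\leq\rho<1$ and $\eps>0$. There are $\delta>0$ and $n_0$ such that, for $n\geq n_0$, every harmonic $u:B\to(0,1)$ satisfies
\begin{equation}\label{eq:gauss}
|\nabla(\Phi^{-1}\circ u)(x)|\leq(1+\eps)\sqrt{\frac n{1-\rho^2}}
\end{equation}
whenever $d(x)\leq\rho$ and $|\Phi^{-1}(u(x))|\leq\delta\sqrt n$. Moreover, as $n\to\infty$,
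$$K_n(\rho)\sim C_n(\rho)\sim\sqrt{\frac{2n}{\pi(1-\rho^2)}} .$$
\end{theorem}

The answer for $G_n$ is expressed by a plane figure. Take the disc whose diameter joins $(0,0)$ to $Z=(D,0)$, and parametrize its upper semicircle by
$$X(\phi)=D(\sin^2\phi,\ \sin\phi\cos\phi),\qquad 0\leq\phi\leq\tfrac\pi2 .$$
Then $|X'(\phi)|=D$ and $|X(\phi)-Z|=D\cos\phi$. Stretch a string from $O=(-\rho,0)$ to $X(\psi)$ around the disc. The tangent from $O$ touches the semicircle at $X(\psi_0)$, where $\sin^2\psi_0=\rho/(2\rho+D)$. Hence the length of the string is
\begin{equation}\label{eq:ell}
\ell(\rho,\psi,D)=
\begin{cases}
\sqrt{\rho^2+D(2\rho+D)\sin^2\psi}, & \psi\leq\psi_0,\\[2pt]
\sqrt{\rho(\rho+D)}+D(\psi-\psi_0), & \psi\geq\psi_0.
\end{cases}
\end{equation}
For $\psi>0$ it increases strictly from $\rho$ to $\infty$ as $D$ runs over $(0,\infty)$. So the equation $\ell(\rho,\psi,D)=1$ has a unique root $D_*(\rho,\psi)$, and this root is continuous in $(\rho,\psi)$. Our main result is the following.

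\begin{theorem}\label{thm:2}
For all $0\leq\rho<1$ and $0<\psi\leq\frac\pi2$,
$$\lim_{n\to\infty}\frac{G_n(\rho,\psi)}n=\frac1{D_*(\rho,\psi)} .$$
\end{theorem}

At the centre $\ell=D\psi$, and the limit equals $\psi$. Thus the chord $\sin\psi$ in \eqref{eq:sin} is replaced by the arc $\psi$. Also, $\ell(\rho,\frac\pi2,D)>\rho+D$ gives $D_*(\rho,\frac\pi2)<1-\rho$, and we obtain:

\begin{corollary}
The best constant in the Cheng--Yau estimate under $\Ric\geq0$ is
$$G_n(0,\tfrac\pi2)=\big(\tfrac\pi2+o(1)\big)n .$$
For each $0\leq\rho<1$ and all sufficiently large $n$, the constant $G_n(\rho,\frac\pi2)$ is strictly larger than the Euclidean constant in \eqref{eq:pos}.
\end{corollary}

If $\tan\psi\leq\rho$, the string is straight and $(D_*+\rho)^2=\rho^2+(1-\rho^2)/\sin^2\psi$. In this range the limit in Theorem \ref{thm:2} is already attained in Euclidean balls. Our results are asymptotic: we do not find the constants for a fixed $n\geq3$, nor the first dimension in which \eqref{eq:pos} fails.

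Here is the picture behind the proof. In $\mathbb{R}^n$ with $n$ large, Brownian motion conditioned to go from one point to another stays near the sphere having these points as a diameter. In a meridian half-plane it follows a semicircle. We will see that $\Ric\geq0$ allows us to make the region under this semicircle very long to cross. Distances grow, while the harmonic function hardly changes. The upper bound says that nothing worse can happen.

Theorem \ref{thm:1} is proved in the second section. In the third we establish three integral estimates for the density of the conditioned motion. In the fourth we construct a test function and show that its integral against this density is almost monotone. The fifth section contains the examples, and the last one completes the proof of Theorem \ref{thm:2}.

Several ingredients come from earlier work. The substitution $\Phi^{-1}\circ u$ is that of Bakry and Ledoux \cite{BL1}. Lemma \ref{lem:LY} is an integrated, localized form of the computation of Li and Yau \cite{LY}. Integrating Bochner's inequality against a solution of the adjoint equation is in the spirit of Evans \cite{Ev}, and of the study of Schr\"odinger bridges under curvature-dimension bounds, see \cite{CCG}. The use of a sphere of large dimension to absorb negative curvature is standard, see for instance \cite{Wei}.

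\section{A rough estimate and the proof of Theorem 1}

We will use the Laplacian comparison $\Delta d^2\leq2n$. It holds in the sense of distributions and in the sense of barriers. By Calabi's argument \cite{Ca}, we may therefore treat $d^2$ as smooth when applying the maximum principle.

For a positive harmonic function $u$ in $B$, put
$$\xi=\nabla\log u,\qquad L=\Delta+2\ip{\xi}{\nabla\,\cdot\,}.$$
Since $\Delta\log u=-|\xi|^2$, Bochner's formula gives
\begin{equation}\label{eq:boch}
L|\xi|^2\geq2|\nabla^2\log u|^2\geq\frac2n|\xi|^4 .
\end{equation}
We need the Cheng--Yau estimate with a constant linear in $n$, so we recall its proof.

\begin{lemma}\label{lem:CY}
In $B$ we have $(1-d^2)|\xi|\leq6n$.
\end{lemma}

\begin{proof}
Let $R<1$ and $f=R^2-d^2$. Suppose that the maximum $N$ of $f|\xi|$ on $\{d\leq R\}$ is positive. At a maximum point, the function $\log|\xi|^2+2\log f$ has zero gradient, and applying $L$ to it gives
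$$0\geq\frac2n|\xi|^2+2\frac{Lf}f-6\frac{|\nabla f|^2}{f^2}.$$
Here $Lf\geq-2n-4|\xi|$ and $|\nabla f|\leq2$. Hence $N^2\leq4nN+2n^2+12n$, which implies $N\leq6n$. Now let $R\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $v=\Phi^{-1}\circ u$, $Q=|\nabla v|^2$ and $\mathcal L=\Delta-2v\ip{\nabla v}{\nabla\,\cdot\,}$. Then $\Delta v=vQ$, and so
$$\mathcal LQ\geq2Q^2,\qquad \mathcal Lv^2=2Q-2v^2Q .$$
Fix $0<\eps<\frac1{24}$ and set $\kappa=1/(\eps n)$ and $f=(1-\eps)^2-d^2-\kappa v^2$. We have
$$-\mathcal Lf\leq2n+4|v|\sqrt Q+2\kappa Q-2\kappa v^2Q,\qquad|\nabla f|^2\leq8+8\kappa^2v^2Q .$$
Consider a point where $Qf^{1+\eps}$ attains a positive maximum on the compact set $\{f\geq0\}$.

Suppose first that $f<\kappa/\eps$ at this point. Apply Lemma \ref{lem:CY} to $u$ and $1-u$, and use $\min(u,1-u)\leq C\Phi'(v)$. This gives $Q\leq C_\eps n^2$. Hence $Qf^{1+\eps}\leq C_\eps' n^{1-\eps}\leq n$ for large $n$.

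Suppose now that $f\geq\kappa/\eps$. Applying $\mathcal L$ to $\log Q+(1+\eps)\log f$, we get
\begin{align*}
\frac{2Qf}{1+\eps}\leq-\mathcal Lf+3\frac{|\nabla f|^2}f
&\leq2n+4|v|\sqrt Q-\kappa v^2Q+2\eps Qf+\frac1\kappa\\
&\leq2n+2\eps Qf+\frac5\kappa .
\end{align*}
Since $f\leq1$, in both cases $Qf^{1+\eps}\leq(1+C\eps)n$ on $\{f\geq0\}$, with an absolute constant $C$. If $d(x)\leq\rho$ and $|v(x)|\leq\eps\sqrt n$, then $f(x)\geq1-\rho^2-3\eps$. This proves \eqref{eq:gauss}, after renaming $\eps$.

If $|v(x)|>\delta\sqrt n$, then $\min(u,1-u)\leq e^{-\delta^2n/2}$ at $x$, and $|\nabla u(x)|$ is exponentially small by Lemma \ref{lem:CY}. Since $\Phi'\leq(2\pi)^{-1/2}$, passing from the range $(0,1)$ to $(-1,1)$ gives
$$C_n(\rho)\leq K_n(\rho)\leq(1+o(1))\sqrt{\frac{2n}{\pi(1-\rho^2)}} .$$

For the opposite bound, let $u$ be the Poisson integral of $\operatorname{sgn}\zeta_2$ in $\mathbb{B}^n$, and let $\omega_x$ be the harmonic measure at $x=\rho e_1$. Then
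$$\partial_2u(x)=n\int\frac{|\zeta_2|}{|x-\zeta|^2}\,d\omega_x
=nc_n\int\frac{\sqrt{1-\zeta_1^2}}{1-2\rho\zeta_1+\rho^2}\,d\omega_x ,$$
where $c_n\sim\sqrt{2/(\pi n)}$ is the mean modulus of a coordinate on $\mathbb{S}^{n-2}$. The polynomials $x_1$ and $x_1^2+(1-|x|^2)/n$ are harmonic, so $\zeta_1$ has mean $\rho$ and variance $(1-\rho^2)/n$ under $\omega_x$. Hence the last integral tends to $(1-\rho^2)^{-1/2}$.
\end{proof}

\section{Three integral estimates}

Fix $0<\eps<\frac1{10}$ and a nonconstant positive harmonic function $u$ in $B$. In this section $C$ denotes constants which depend only on $\eps$. In particular, they do not depend on $n$, $M$ or $u$.

We first need cut-off functions. Let $P_t$ be the heat semigroup of $M$. For a Lipschitz function $f$ which is constant outside a compact set, the inequality of Bakry and Ledoux \cite{BL2} (see also \cite{Wa}) reads
$$|\nabla P_tf|^2+\frac{2t}n(\Delta P_tf)^2\leq\|\nabla f\|_\infty^2 .$$
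By Laplacian comparison the heat kernel has second moment at most $2nt$, so $|P_tf-f|\leq\sqrt{2nt}\,\|\nabla f\|_\infty$. Taking $f=\min(d,1)$ and $2nt=\eps^2$, we obtain a smooth function $\hat d$ with
$$|\hat d-\min(d,1)|\leq\eps,\qquad|\nabla\hat d|\leq1,\qquad|\Delta\hat d|\leq n/\eps .$$
Let $\beta$ and $\eta$ be fixed smooth functions of $\hat d$, with values in $[0,1]$, such that
\begin{align*}
\beta&=0\ \text{ for }\hat d\leq1-5\eps,& \beta&=1\ \text{ for }\hat d\geq1-4\eps,\\
\eta&=1\ \text{ for }\hat d\leq1-4\eps,& \eta&=0\ \text{ for }\hat d\geq1-3\eps .
\end{align*}
Put
$$V=n^{3/2}\beta,\qquad U=\{d<1-6\eps\},\qquad A=\frac{|\xi|^2}{n^2}.$$
Then $V=0$ and $\eta=1$ on $U$. Choose a smooth domain $\Omega$ with
$$\operatorname{supp}\eta\subset\{d\leq1-2\eps\}\subset\Omega\subset\{d<1-\eps\}.$$
By Lemma \ref{lem:CY} and \eqref{eq:boch}, in $\Omega$ we have
\begin{equation}\label{eq:basic}
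A\leq\frac{36}{\eps^2},\qquad LA\geq2nA^2,\qquad|L\eta^4|\leq Cn\eta^2\beta,\qquad|\Delta V|\leq Cn^{5/2}.
\end{equation}

Take any nonnegative $q_0\in C_c^\infty(\Omega)$ which is positive on $\operatorname{supp}\eta$ and satisfies $\int uq_0=1$. Our constants will not depend on $q_0$. Let $q$ solve
$$\partial_tq=\Delta q-Vq\ \text{ in }\Omega,\qquad q=0\ \text{ on }\partial\Omega,\qquad q(\cdot,0)=q_0 .$$
This function is smooth and positive on $\operatorname{supp}\eta\times[0,\infty)$. We write
$$d\mu_t=uq\,d\mathrm{vol},\qquad p=\nabla\log q,\qquad H=-\Delta\log q,\qquad\sigma=\sqrt{2nt}.$$
We only consider $0\leq t\leq T=1/(2n\eps^2)$, so that $\sigma\leq1/\eps$.

The outer normal derivative of $q$ is nonpositive on $\partial\Omega$. Hence Green's formula gives $\frac d{dt}\mu_t(\Omega)\leq-\int V\,d\mu_t$, and therefore
\begin{equation}\label{eq:mass}
\mu_t(\Omega)\leq1,\qquad\int_0^T\!\!\int V\,d\mu_t\,dt\leq1 .
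\end{equation}
Let $f$ be smooth, and let $\omega$ be a Lipschitz function supported in $\operatorname{supp}\eta$. Integration by parts, with $\nabla(uq)=uq(\xi+p)$, $\operatorname{div}\xi=-|\xi|^2$ and $\operatorname{div}p=-H$, gives
\begin{align}
\int\omega\ip\xi p\,d\mu_t&=-\int\ip{\nabla\omega}\xi\,d\mu_t,\label{eq:i1}\\
\int\omega|p|^2\,d\mu_t&=\int\big(\omega H+\ip{\nabla\omega}{\xi-p}\big)\,d\mu_t,\label{eq:i2}\\
\int\omega\ip{\nabla f}{\xi-p}\,d\mu_t&=\int\big(\omega Lf+\ip{\nabla\omega}{\nabla f}\big)\,d\mu_t.\label{eq:i3}
\end{align}

The Li--Yau inequality $H\leq n/(2t)$ need not hold for $q$, because of the boundary and the potential. The role of $V$ is to make its failure small on average. The bound below should be compared with $n/(2t)\geq\eps^2n^2$.

\begin{lemma}\label{lem:LY}
Let $e=(H-\frac n{2t})_+$. Then $\int\eta^4e\,d\mu_t\leq Cn^{3/2}$ for $0<t\leq T$.
\end{lemma}

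\begin{proof}
Apply $\Delta$ to the equation $\partial_t\log q=\Delta\log q+|p|^2-V$. By Bochner's formula,
$$\partial_tH-\Delta H-2\ip p{\nabla H}\leq-\frac2nH^2+\Delta V .$$
The function $h=n/(2t)$ satisfies $h'=-\frac2nh^2$, and $H^2-h^2\geq(H-h)^2$ where $H\geq h$. By Kato's inequality we have, in the sense of distributions,
$$(\partial_t-\Delta+V)(qe)\leq q\Big(-\frac2ne^2+|\Delta V|\Big).$$
We test this with $u\eta^4$, and use $\Delta(u\eta^4)=uL\eta^4$ and \eqref{eq:basic}:
\begin{align*}
\frac d{dt}\int\eta^4e\,d\mu_t
&\leq\int\Big(Cn\beta\eta^2e-\frac2n\eta^4e^2+Cn^{5/2}\Big)d\mu_t\\
&\leq\int\big(Cn^3\beta^2+Cn^{5/2}\big)\,d\mu_t
\leq Cn^{3/2}\int V\,d\mu_t+Cn^{5/2}.
\end{align*}
Since $H$ is bounded on $\operatorname{supp}\eta\times[0,T]$, we have $\eta^4e=0$ for small $t$. Integration in $t$ and \eqref{eq:mass} finish the proof.
\end{proof}

\begin{lemma}\label{lem:p}
For $0<t\leq T$ we have $\sigma^2\int\eta^4|p|^2\,d\mu_t\leq Cn^2$.
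\end{lemma}

\begin{proof}
Take $\omega=\eta^4$ in \eqref{eq:i2}. Lemma \ref{lem:LY} and the bound $|\xi|\leq Cn$ give
$$\int\eta^4|p|^2\,d\mu_t\leq\frac n{2t}+Cn^{3/2}+\frac12\int\eta^4|p|^2\,d\mu_t .$$
It remains to note that $\sigma^2\cdot n/(2t)=n^2$.
\end{proof}

\begin{lemma}\label{lem:A}
We have $\int_0^T\!\int\eta^4|\nabla A|^2\,d\mu_t\,dt\leq C$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic},
$$L(\eta^4A^2)\geq2\eta^4|\nabla A|^2-C\eta^3|\nabla A|-Cn\geq\eta^4|\nabla A|^2-Cn .$$
Moreover,
$$\frac d{dt}\int\eta^4A^2\,d\mu_t=\int\big(L(\eta^4A^2)-V\eta^4A^2\big)\,d\mu_t .$$
We integrate over $[0,T]$ and use $A\leq C$, $nT\leq C$ and \eqref{eq:mass}.
\end{proof}

\section{Construction of the test function}

The measure $\mu_t$ moves in $U$ with velocity $\xi-p$. We have two ways to control how fast it leaves $o$: through the length of this vector, and through the Laplacian comparison. We combine them by means of a multiplier. By a \emph{multiplier} we mean a smooth function $\lambda:(0,\infty)\to[0,1)$.

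For the moment, regard $r>0$, $\sigma\geq0$, $A>0$ and $0\leq\theta<1$ as independent variables. For $\sigma>0$, and with $\lambda=\lambda(r)$, put
$$S=\sqrt{(1+\lambda)^2A+\frac{(1-\lambda)^2}{\sigma^2}},\qquad
\mathcal D=\frac1\sigma\partial_\sigma+2A^2\partial_A+\theta A\,\partial_\theta+\Big(\frac\lambda r+S\Big)\partial_r .$$
We look for a first integral of $\mathcal D$. Set
$$D=\sqrt{\sigma^2+1/A},\qquad\phi_0=\arctan(\sigma\sqrt A),\qquad\phi_1=\arccos(\theta\cos\phi_0).$$
Let $R(\phi)$ be the solution of
\begin{equation}\label{eq:ode}
R'=\frac{\lambda D^2\sin\phi\cos\phi}R+D\sqrt{(1+\lambda)^2\sin^2\phi+(1-\lambda)^2\cos^2\phi},\qquad R(\phi_0)=r,
\end{equation}
where now $\lambda=\lambda(R)$. For $R\geq r$ and $0\leq\phi\leq\frac\pi2$ the right side is smooth, positive and bounded. Therefore
$$Y(r,\sigma,A,\theta)=R(\phi_1)$$
is well defined and smooth, including at $\sigma=0$ and $\theta=0$.

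\begin{lemma}\label{lem:Y}
The function $Y$ satisfies
$$Y\geq r,\qquad Y_r\geq0,\qquad Y_\theta\leq0,\qquad Y_A\leq0,\qquad\mathcal DY=0,$$
and also $\mathcal DD=0$. If $\rho>0$, $D>0$ and $0<\psi\leq\frac\pi2$, then
\begin{equation}\label{eq:inf}
\inf_\lambda Y(\rho,0,D^{-2},\cos\psi)\leq\ell(\rho,\psi,D),
\end{equation}
where the infimum is over all multipliers.
\end{lemma}

\begin{proof}
The first three inequalities hold because solutions of \eqref{eq:ode} increase and do not cross.

Put $z=A^{-1/2}$, so that $\sigma=D\sin\phi_0$ and $z=D\cos\phi_0$. The field $\mathcal D$ annihilates $D$ and $\theta z$, and hence also $\phi_1$. Moreover, $\mathcal D\phi_0=(D^2\sin\phi_0\cos\phi_0)^{-1}$. It follows that along an integral curve of $\mathcal D$ the variable $r$, as a function of $\phi_0$, solves \eqref{eq:ode}. Thus $\mathcal DY=0$.

To prove $Y_A\leq0$, we may assume $\sigma>0$. Substitute $\cos\phi=s\cos\phi_0$, where $s$ decreases from $1$ to $\theta$. Equation \eqref{eq:ode} becomes
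$$-\frac{dR}{ds}=\frac{\lambda z^2s}R+z\sqrt{(1+\lambda)^2+\frac{(1-\lambda)^2z^2s^2}{\sigma^2+z^2(1-s^2)}} .$$
For fixed $R$, $s$ and $\sigma$ the right side increases with $z$. By comparison of solutions, so does $Y$.

For \eqref{eq:inf}, consider the Lipschitz function
$$\lambda_*(R)=\frac{(\rho-(2\rho+D)j)_+}{\rho+Dj},\qquad\text{where }\ j=\frac{(R^2-\rho^2)_+}{D(2\rho+D)} .$$
Its values lie in $[0,1]$. We claim that $R(\phi)=\ell(\rho,\phi,D)$ solves \eqref{eq:ode} with $\lambda=\lambda_*$. Let $\mathbf t=X'(\phi)/D=(\sin2\phi,\cos2\phi)$ and $\mathbf e=(0,1)$. The right side of \eqref{eq:ode} equals
$$\frac{\lambda D\ip{X(\phi)}{\mathbf e}}R+D|\mathbf t-\lambda\mathbf e| .$$
For $\phi\geq\psi_0$ we have $\lambda_*=0$ and $R'=D$, as required. For $\phi\leq\psi_0$ we have $j=\sin^2\phi$, and
$$\cos2\phi-\lambda_*=\sin2\phi\cdot\frac{D\sin\phi\cos\phi}{\rho+D\sin^2\phi}.$$
So $\mathbf t-\lambda_*\mathbf e$ is a nonnegative multiple of the unit vector $\mathbf n=(X(\phi)-O)/R$. Consequently
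$$R'=D\ip{\mathbf t}{\mathbf n}=\lambda_*D\ip{\mathbf e}{\mathbf n}+D|\mathbf t-\lambda_*\mathbf e|,$$
and the claim follows.

Finally, approximate $\lambda_*$ uniformly by multipliers. The right side of \eqref{eq:ode} is Lipschitz in $(\lambda,R)$ for $R\geq\rho$, so the solutions converge by Gronwall's inequality.
\end{proof}

Fix a multiplier. From now on, constants may depend on $\eps$ and $\lambda$. On the box
$$\eps\leq r\leq2,\qquad0\leq\sigma\leq1/\eps,\qquad0\leq A\leq36/\eps^2,\qquad0\leq\theta\leq1-\eps$$
we define
$$\Theta=(1-7\eps-F)_+^k,\qquad F=Y+\eps D,$$
with $\Theta=0$ for $A=0$. Note that $\Theta=0$ if $A\leq\eps^2$, if $\sigma=1/\eps$, or if $r\geq1-7\eps$. On the part of the box where $A\geq\eps^2/2$, the function $F$ is smooth and $F_A\leq\eps D_A\leq-c<0$. Since
$$\Theta_{AA}=k(1-7\eps-F)_+^{k-2}\big((k-1)F_A^2-(1-7\eps-F)F_{AA}\big),$$
we can fix $k=k(\eps,\lambda)\geq3$ for which $\Theta_{AA}\geq0$. Thus $\Theta$ is a $C^2$ function on the box, it does not depend on $n$, and
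\begin{equation}\label{eq:Theta}
\Theta_r\leq0,\qquad\Theta_\theta\geq0,\qquad\Theta_A\geq0,\qquad\Theta_{AA}\geq0,\qquad\mathcal D\Theta=0 .
\end{equation}

We now return to the manifold, and substitute
\begin{equation}\label{eq:subst}
r=\sqrt{d^2+\eps^2},\qquad\sigma=\sqrt{2nt},\qquad A=\frac{|\xi|^2}{n^2},\qquad\theta=(1-\eps)\Big(\frac u{\sup_\Omega u}\Big)^{1/n}.
\end{equation}
In $\Omega$ these functions satisfy
\begin{equation}\label{eq:rt}
|\nabla r|\leq1,\qquad\Delta r\leq\frac nr,\qquad|\nabla\theta|\leq C,\qquad L\theta=(n+1)\theta A,
\end{equation}
where the second relation holds in the sense of distributions.

\begin{lemma}\label{lem:main}
For every $x\in U$ we have $\Theta\big(r(x),0,A(x),\theta(x)\big)\leq Cn^{-1/2}$.
\end{lemma}

\begin{proof}
After the substitution \eqref{eq:subst}, $\Theta$ and its first partial derivatives are Lipschitz functions of the space variable with compact support in $U$. Let $m(t)=\int\Theta\,d\mu_t$. This function is continuous on $[0,T]$, and $m(T)=0$. All error terms will be bounded by multiples of
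$$\mathcal E(t)=\int_U\Big[(1+|\nabla A|)\Big(1+\frac{\sigma|p|}n\Big)+\frac en\Big]d\mu_t .$$
By the Cauchy--Schwarz inequality and Lemmas \ref{lem:LY}, \ref{lem:p} and \ref{lem:A},
\begin{equation}\label{eq:err}
\int_0^T\mathcal E(t)\,dt\leq C\sqrt T+C\sqrt n\,T\leq Cn^{-1/2}.
\end{equation}

In $U$ we have $\partial_t(uq)=-\operatorname{div}(uq(\xi-p))$. Therefore
\begin{equation}\label{eq:mprime}
m'(t)=\int\Big(\frac n\sigma\Theta_\sigma+\ip{\Theta_A\nabla A+\Theta_\theta\nabla\theta+\Theta_r\nabla r}{\xi-p}\Big)d\mu_t .
\end{equation}

\emph{The terms with $A$ and $\theta$.} We use \eqref{eq:i3} with $(\omega,f)=(\Theta_A,A)$ and $(\omega,f)=(\Theta_\theta,\theta)$. The only term quadratic in $\nabla A$ is $\Theta_{AA}|\nabla A|^2\geq0$. So \eqref{eq:basic}, \eqref{eq:Theta} and \eqref{eq:rt} give
\begin{equation}\label{eq:step1}
\int\ip{\Theta_A\nabla A+\Theta_\theta\nabla\theta}{\xi-p}\,d\mu_t\geq n\int(2A^2\Theta_A+\theta A\Theta_\theta)\,d\mu_t-C\mathcal E .
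\end{equation}

\emph{The term with $r$.} Put $W=-\Theta_r\geq0$, and write
$$\xi-p=J-\lambda(\xi+p),\qquad J=(1+\lambda)\xi-(1-\lambda)p .$$
Testing $\Delta r\leq n/r$ with the nonnegative function $\lambda Wuq$, we get
\begin{equation}\label{eq:step2}
-\int\lambda W\ip{\nabla r}{\xi+p}\,d\mu_t\leq\int\Big(\frac{n\lambda W}r+|\nabla(\lambda W)|\Big)d\mu_t\leq n\int\frac{\lambda W}r\,d\mu_t+C\mathcal E .
\end{equation}
Next, since $n^2/\sigma^2=n/(2t)$, we have
$$|J|^2-n^2S^2=(1-\lambda)^2\Big(|p|^2-\frac n{2t}\Big)-2(1-\lambda^2)\ip\xi p .$$
The elementary inequality $|J|\leq nS+(|J|^2-n^2S^2)/(2nS)$ now gives
$$W\ip{\nabla r}J\leq nWS+\frac{\omega_1}{2n}\Big(|p|^2-\frac n{2t}\Big)-\frac{\omega_2}n\ip\xi p,$$
where $\omega_1=(1-\lambda)^2W/S$ and $\omega_2=(1-\lambda^2)W/S$. The function $\sigma S$ is smooth and positive on the box, because $\lambda<1$. Hence
$$0\leq\omega_i\leq C,\qquad|\nabla\omega_i|\leq C\sigma(1+|\nabla A|).$$
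We apply \eqref{eq:i2} to $\omega_1$ and \eqref{eq:i1} to $\omega_2$, and use $H-n/(2t)\leq e$ and $|\xi|\leq Cn$. The result is
\begin{equation}\label{eq:step3}
\int W\ip{\nabla r}J\,d\mu_t\leq n\int WS\,d\mu_t+C\mathcal E .
\end{equation}

Inserting \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} in \eqref{eq:mprime}, we find
$$m'(t)\geq n\int\mathcal D\Theta\,d\mu_t-C\mathcal E(t)=-C\mathcal E(t).$$
By \eqref{eq:err}, $m(0)\leq Cn^{-1/2}$. The constant does not depend on $q_0$, so we may let $\mu_0$ tend weakly to the Dirac mass at $x$.
\end{proof}

\section{Construction of the extremal manifolds}

In this section we fix $0<\rho<1$ and $0<\psi<\frac\pi2$, and put $D=D_*(\rho,\psi)$ and $\delta=D\cos\psi$. For a point $X=(s,y)$ of the half-plane $y\geq0$, let
$$\tau=s^2-Ds+y^2,\qquad b=|X-Z|.$$
The disc from the introduction is $\{\tau\leq0\}$. We have
\begin{equation}\label{eq:plane}
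b^2=\tau-Ds+D^2,\qquad|X-O|^2=\tau+\rho^2+(2\rho+D)s .
\end{equation}

Let $M=\mathbb{R}\times\mathbb{R}^{n-1}$ and $m=n-2$. We denote by $s$ the coordinate in the first factor and by $y$ the Euclidean norm in the second. In this way, functions and sets in the half-plane are regarded as functions and sets in $M$, and $o$ is the point corresponding to $O$. For a small $\eps>0$ and a large integer $k$, define
$$g=a^2ds^2+dy^2+w(y)^2g_{\mathbb{S}^m},$$
where
$$w=(1-\eps)y+\eps\arctan y,\qquad a=1+\Big(\frac{D^2+\eps/2}{D^2+\tau}\Big)^k .$$
The function $w$ is odd with $w'(0)=1$, and $a\geq1$ is even in $y$. So $g$ is smooth and complete. As $k\to\infty$, we have $a\to\infty$ uniformly on $\{\tau\leq0\}$ and $a\to1$ uniformly on $\{\tau\geq\eps\}$. We always take $k$ so large that
\begin{equation}\label{eq:a}
a\leq1+\eps\quad\text{on }\{\tau\geq\eps\}.
\end{equation}
The parameters are chosen in the order $\eps$, $k$, $n$.

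\begin{lemma}\label{lem:ric}
For fixed $\eps$ and $k$, we have $\Ric\geq0$ for all large $n$.
\end{lemma}

\begin{proof}
The metric is a warped product over the surface with metric $g_0=a^2ds^2+dy^2$. This surface has curvature $-a_{yy}/a$, and on it $\nabla^2w=w'aa_y\,ds^2+w''dy^2$. Hence, for $y>0$, the eigenvalues of the Ricci tensor are
$$-\frac{a_{yy}}a-m\frac{a_yw'}{aw},\qquad-\frac{a_{yy}}a-m\frac{w''}w,\qquad-\frac{w''}w-\frac{a_yw'}{aw}+(m-1)\frac{1-w'^2}{w^2}.$$
We have
\begin{equation}\label{eq:w}
0<w'\leq1,\qquad1-\eps\leq\frac{yw'}w\leq1,\qquad-\frac{w''}w\geq\frac{2\eps}{(1+y^2)^2}.
\end{equation}
Put $f=(a-1)/(D^2+\tau)$. Since $D^2+\tau\geq\frac34D^2+y^2$, we get
$$a_y=-2kyf,\qquad a_{yy}\leq4k(k+1)f,\qquad0<f\leq\frac{C}{(1+y^2)^2},$$
with $C$ independent of $m$. So the third eigenvalue is nonnegative. The first is nonnegative when $m(1-\eps)\geq2(k+1)$, and the second when $m\eps\geq2Ck(k+1)$. The case $y=0$ follows by continuity.
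\end{proof}

\begin{lemma}\label{lem:dist}
If $k$ is large enough, independently of $n$, then $B$ does not meet the set $E=\{\tau\geq0,\ b\leq\delta\}$.
\end{lemma}

\begin{proof}
Consider a continuous function on the half-plane whose Euclidean gradient has length at most $1$ outside the disc, and which is a Lipschitz function of $s$ alone inside the disc. For large $k$ such a function is $1$-Lipschitz on $M$. We use two functions of this kind.

The first is $F_1=(\tau_++\rho^2+(2\rho+D)s)^{1/2}$. By \eqref{eq:plane}, it equals $|X-O|$ outside the disc, and so $F_1(O)=0$. Again by \eqref{eq:plane}, on $E$ we have $s\geq D\sin^2\psi$, and hence $F_1\geq|X(\psi)-O|$. If $\psi\leq\psi_0$, the last number is $\ell(\rho,\psi,D)=1$, and we are done.

Let $\psi>\psi_0$. Project the half-plane onto the semicircle, vertically inside the disc and radially outside it. Denote by $\alpha\in[0,\frac\pi2]$ the parameter of the projected point. Our second function is $F_2=D\min(\psi,\max(\psi_0,\alpha))$. It is of the required kind because $0<\psi_0<\psi<\frac\pi2$.

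We have $\alpha(O)=0$. The radial projection does not increase the distance to $Z$, so $D\cos\alpha\leq b\leq\delta$ on $E$. Thus $\alpha\geq\psi$ on $E$, and every path from $o$ to $E$ meets the set $\{\alpha=\psi_0\}$. This set consists of a vertical segment in the disc and a ray from $X(\psi_0)$ perpendicular to $X(\psi_0)-O$. On both, $F_1\geq|X(\psi_0)-O|$. Using $F_1$ before the meeting point and $F_2$ after it, we see that the length of the path is at least
\begin{equation*}
|X(\psi_0)-O|+D(\psi-\psi_0)=\ell(\rho,\psi,D)=1.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\eps$ be small, let $k$ be as above, and let $n$ be large. Then there is a harmonic function $u$ in $B$ such that
$$c\,(\tau-\eps)_+^2\Big(\frac\delta b\Big)^{(1+4\eps)m}\leq u\leq\min\Big\{1,\Big(\frac\delta b\Big)^{(1-2\eps)m}\Big\},$$
where $c>0$ depends only on $\rho$ and $\psi$.
\end{lemma}

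\begin{proof}
Denote the two bounds by $\underline u$ and $\overline u$. Since $a\geq1$, in $B$ we have $|X-O|<1$. Choose $c$ so that $c\tau^2\leq1$ there. By Lemma \ref{lem:dist}, $b>\delta$ at all points of $B$ with $\tau\geq0$. Hence $\underline u\leq\overline u$. By Perron's method, it suffices to show that $\overline u$ is superharmonic and $\underline u$ is subharmonic.

On functions of $(s,y)$ we have $\Delta=\Delta_0+m\frac{w'}w\partial_y$, where $\Delta_0$ is the Laplacian of $g_0$ and does not depend on $m$. For $\varphi=-\gamma\log b$,
$$\Delta e^{m\varphi}=e^{m\varphi}(m^2h_\gamma+m\Delta_0\varphi),\qquad h_\gamma=\frac\gamma{b^2}\Big(\gamma|\nabla b|^2-\frac{yw'}w\Big).$$
Also $a^{-1}\leq|\nabla b|\leq1$.

For $\gamma=1-2\eps$, \eqref{eq:w} gives $h_\gamma\leq-\gamma\eps/b^2$. So, for large $m$, the function $e^{m\varphi}$ is superharmonic in $\{\delta/2<b<2+D\}$. Therefore $\overline u$ is superharmonic in $B$.

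Now let $\gamma=1+4\eps$, and work in the part of $B$ where $\nu=\tau-\eps>0$. We have
$$e^{-m\varphi}\Delta(\nu^2e^{m\varphi})=\nu^2(m^2h_\gamma+m\Delta_0\varphi)+2m\nu N+2\nu\Delta_0\tau+2|\nabla\tau|^2,$$
where $N=2\ip{\nabla\varphi}{\nabla\tau}+2yw'/w$. Below, the positive constants $c_0$ and $C_0$ depend only on $\rho$ and $\psi$.

By \eqref{eq:a} and \eqref{eq:w}, $h_\gamma\geq\eps/b^2\geq c_0\eps$. The Euclidean gradient of $\tau$ is $2X-Z$, and its squared length is $4\tau+D^2$. So $2|\nabla\tau|^2\geq D^2$. If $a$, $\gamma$ and $yw'/w$ are replaced by $1$, then $N$ becomes
$$-\frac{2\ip{X-Z}{2X-Z}}{b^2}+2=-\frac{2\tau}{b^2}.$$
This replacement changes $N$ by $O(\eps)$, uniformly in $k$ and $m$. Hence $N\geq-C_0(\nu+\eps)$. With a constant $C_1$ independent of $m$, we obtain for large $m$
\begin{align*}
e^{-m\varphi}\Delta(\nu^2e^{m\varphi})
&\geq c_0\eps(m\nu)^2-2C_0\eps\,m\nu+D^2-C_1(m\nu^2+\nu)\\
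&\geq\frac{c_0}2\eps(m\nu)^2-3C_0\eps\,m\nu+D^2\geq D^2-\frac{9C_0^2}{2c_0}\eps .
\end{align*}
This is positive for small $\eps$. Since $\underline u$ is of class $C^1$ across $\{\nu=0\}$, it is subharmonic in $B$.
\end{proof}

When $\psi\leq\psi_0$, we have $|X-O|=F_1\geq1$ on $E$. In this case the three lemmas also hold with $a=1$ and $w=y$, that is, in $\mathbb{R}^n$.

\section{Proof of Theorem 2}

\emph{The upper bound.} Suppose that $\limsup G_n(\rho,\psi)/n>1/D$ for some $D>0$. We must show that $\ell(\rho,\psi,D)\geq1$.

For infinitely many $n$ there are a manifold, a positive harmonic function $u$ and a point $x$ which satisfy \eqref{eq:adm} and $A(x)\geq D^{-2}$. Take $0<\eps<(1-\rho)/10$ and any multiplier $\lambda$. Define
$$\rho_\eps=\sqrt{\rho^2+\eps^2},\qquad\psi_\eps=\arccos\big((1-\eps)\cos\psi\big).$$
Then $x\in U$, $r(x)\leq\rho_\eps$ and $\theta(x)\geq\cos\psi_\eps$. By \eqref{eq:Theta} and Lemma \ref{lem:main},
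$$\Theta(\rho_\eps,0,D^{-2},\cos\psi_\eps)\leq\Theta\big(r(x),0,A(x),\theta(x)\big)\leq Cn^{-1/2}.$$
The left side does not depend on $n$, so it is zero. This means that
$$Y(\rho_\eps,0,D^{-2},\cos\psi_\eps)+\eps D\geq1-7\eps .$$
Taking the infimum over $\lambda$ and using \eqref{eq:inf}, we get $\ell(\rho_\eps,\psi_\eps,D)+\eps D\geq1-7\eps$. Letting $\eps\to0$ gives $\ell(\rho,\psi,D)\geq1$, that is, $D\geq D_*(\rho,\psi)$. Hence
$$\limsup_{n\to\infty}\frac{G_n(\rho,\psi)}n\leq\frac1{D_*(\rho,\psi)} .$$

\emph{The lower bound.} Let first $0<\rho<1$ and $0<\psi<\psi'\leq\frac\pi2$, and put $D=D_*(\rho,\psi)$. Take $0<h<\rho/2$ so small that
$$\frac{D\cos\psi}{D+3h}>\cos\psi' .$$
We use the manifold and the function $u$ of the previous section, with $\eps$ small in terms of $h$. By Lemma \ref{lem:ric}, this manifold is admissible for all large $n$.

Let $I$ be the segment $-2h\leq s\leq-h$ of the axis $y=0$. On the axis we have $\tau\geq Dh>2\eps$ for $s\leq-h$. So, by \eqref{eq:a}, the length of $I$ is at most $(1+\eps)h$, and $d\leq(1+\eps)(\rho-h)\leq\rho$ on $I$. By Lemma \ref{lem:barrier} and the strong maximum principle, $0<u\leq1$ in $B$. For large $n$ the same lemma gives
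$$\frac1n\log u=\log\frac{D\cos\psi}{D-s}+O(\eps)\quad\text{on }I,$$
where the implied constant depends only on $\rho$ and $\psi$.

For small $\eps$ it follows that $u\geq\cos^n\psi'$ on $I$. Also, the values of $\frac1n\log u$ at the ends of $I$ differ by at least
$$\log\frac{D+2h}{D+h}-O(\eps)\geq\frac h{D+2h}-O(\eps).$$
Hence, for small $\eps$, the segment $I$ contains a point $x$ with $|\nabla\log u(x)|\geq n/(D+3h)$. Thus
$$\liminf_{n\to\infty}\frac{G_n(\rho,\psi')}n\geq\frac1{D_*(\rho,\psi)+3h}.$$
Letting $h\to0$ and then $\psi\to\psi'$, we obtain the lower bound for $\rho>0$.

Finally, if $d(x)\leq\rho$, then $B$ contains the ball of radius $1-\rho$ about $x$. Restricting $u$ to this ball and rescaling gives $G_n(0,\psi)\geq(1-\rho)G_n(\rho,\psi)$. We let $n\to\infty$ and then $\rho\to0$. By the continuity of $D_*$, this settles the case $\rho=0$, and Theorem \ref{thm:2} is proved. \qed

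\end{document}
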